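\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}

\title{Bisections by flags of affine spaces using the QR factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fairy Bread Sandwich theorem of Axelrod-Freed and Sober\'on, on bisecting mass assignments of several dimensions with one flag of affine subspaces. The functions to be bisected fit in the entries below the diagonal of a square matrix. If no flag bisected everything, this would force almost every invertible matrix to have an even number of QR factorizations up to signs, whereas it has exactly one. The only topological input is the parity lemma behind Hirsch's proof of Brouwer's fixed point theorem.
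\end{abstract}

\maketitle

\section{Introduction}

A mass partition theorem guarantees that several measures can be divided fairly by a cut of a prescribed shape; see \cite{RS22} for a survey. The model for all such results is the following.

\begin{theorem}[Ham sandwich theorem]
Any $d$ finite absolutely continuous measures in $\rr^d$ have a common halving hyperplane.
\end{theorem}

Schnider \cite{Sch20} showed that more measures can be halved if they vary with a subspace that we are free to choose. Axelrod-Freed and Sober\'on \cite{AFS} extended this to a nested sequence of cuts. We recall their setting.

\begin{definition}\label{def:mass}
A \emph{$k$-dimensional mass assignment} $\mu$ in $\rr^d$ gives each $k$-dimensional affine subspace $V$ a finite absolutely continuous measure $\mu^V$ on $V$, which depends continuously on $V$ in the weak topology. We assume that
\begin{itemize}
\item[(a)] no $\mu^V$ is the zero measure, or
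\item[(b)] there is one ball that contains the support of every $\mu^V$.
\end{itemize}
\end{definition}

The definition in \cite{AFS} does not mention zero measures. Condition (a) is implicit in the proof given there, which takes the midpoint of an interval of halving hyperplanes. Condition (b) admits the assignments given by intersections with a ball, which are used in the applications in that paper. Some condition is necessary: Example~\ref{ex:zero} shows that the theorem below is false if the measures may vanish without restriction.

\begin{definition}
Let $f$ be a continuous real function on the space of closed half-spaces of $k$-dimensional affine subspaces of $\rr^d$. A hyperplane $S$ of such a subspace $V$ \emph{bisects} $f$ if $f$ takes the same value on the two closed half-spaces of $V$ bounded by $S$.
\end{definition}

A mass assignment gives such a function, $\mu(H)=\mu^V(H)$ for a half-space $H$ of $V$. Its continuity follows from weak continuity, since half-spaces near $H$ are images of $H$ under isometries near the identity and the relative boundary of $H$ has measure zero.

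We give a new proof of the main theorem of \cite{AFS}.

\begin{theorem}[Fairy Bread Sandwich theorem]\label{thm:main}
Let $1\le k\le d$ be integers and let $(\pi_{d-1},\ldots,\pi_{k-1})$ be a permutation of $(d-1,\ldots,k-1)$. For each $i=k-1,\ldots,d-1$, let $\mu_i$ be an $(i+1)$-dimensional mass assignment in $\rr^d$, and let $\mathcal F_i$ be a family of $\pi_i$ continuous functions on $(i+1)$-dimensional half-spaces. Then there are affine subspaces
\[
S_{k-1}\subset\cdots\subset S_{d-1}\subset S_d=\rr^d,\qquad \dim S_i=i,
\]
such that, for each $i<d$, the hyperplane $S_i$ of $S_{i+1}$ bisects $\mu_i$ and every function in $\mathcal F_i$.
\end{theorem}

The original proof has two stages. The first selects, for every orthonormal frame, a flag that halves the measures $\mu_i$. This selection must be continuous, which is delicate because the midpoint of the halving hyperplanes can jump when supports are disconnected. The second stage applies a Borsuk--Ulam theorem for Stiefel manifolds. Chan, Chen, Frick, and Hull \cite{CCFH20} proved that theorem by a recursion for degrees on products of spheres, and it is implicit in the cohomological computations of Fadell and Husseini \cite{FH88}. Blagojevi\'c and Crabb \cite{BC25} later proved a spherical version of Theorem~\ref{thm:main} with characteristic classes.

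The most elementary earlier route, and the closest to ours, is the proof of the Stiefel manifold theorem by Manta and Sober\'on \cite{MS}. It follows the homotopy scheme of B\'ar\'any \cite{Bar80} and Musin \cite{Mus12}; a recent account is in \cite[Section~2]{Mus26}. In that scheme one constructs a model map with a single orbit of zeros, checks that its derivative is invertible there, and perturbs a homotopy to be transverse to zero while keeping it equivariant.

Our proof also ends by counting the endpoints of a curve, but it has a single stage and needs none of these preparations. The positions of the cuts remain unknowns, so no halving flag is selected. The model map is replaced by the matrix product $(Q,R)\mapsto QR$, and no derivative is computed. The target is a Euclidean space with no group action, so the ordinary Sard theorem replaces equivariant transversality. Letting Sard's theorem choose the start of a homotopy is an idea from continuation methods; see Chow, Mallet-Paret, and Yorke \cite{CMY78}, and Alexander and Yorke \cite{AY78}, who prove the classical Borsuk--Ulam theorem by continuation. What we add is the formulation through the QR factorization, with the measures included in the same map.

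We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and obtain the theorem for Stiefel manifolds as a by-product. Section~\ref{sec:zero} contains the example with vanishing measures.

\section{Topological tools and proof of Theorem~\ref{thm:main}}\label{sec:proof}

Our topological tool is the classical argument that Hirsch \cite{Hir63} used to show that a ball does not retract onto its boundary, in the smooth form given by Milnor \cite[\S2]{Mil65}. Recall that a continuous map to $\rr^n$ is \emph{proper} if the preimage of every closed ball is compact.

\begin{lemma}\label{lem:parity}
Let $M$ be a smooth $n$-manifold without boundary, and let $h:M\times[0,\infty)\to\rr^n$ be a proper continuous map such that $h_0=h(\cdot,0)$ is smooth. Then almost every point of $\rr^n$ has an even number of preimages under $h_0$.
\end{lemma}

\begin{proof}
Using a partition of unity, take a smooth $g$ with $\|g-h\|\le1$. The map $\tilde h(p,s)=g(p,s)-g(p,0)+h_0(p)$ is smooth and equals $h_0$ when $s=0$. It is proper because $\|\tilde h-h\|\le 2$. By Sard's theorem, almost every $y$ is a regular value of both $\tilde h$ and $h_0$. For such $y$, the set $\tilde h^{-1}(y)$ is a compact $1$-manifold with boundary $h_0^{-1}(y)\times\{0\}$. A compact $1$-manifold has an even number of boundary points.
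\end{proof}

We also need to know that a distant hyperplane has at least half of the mass on the side of the origin. For a mass assignment $\mu$, a subspace $V$ on which it is defined, and a unit vector $u$ parallel to $V$, write
\[
m_\mu(V,u,t)=\mu^V\{y\in V:\langle y,u\rangle\le t\}-\mu^V\{y\in V:\langle y,u\rangle\ge t\}.
\]

\begin{lemma}\label{lem:far}
For every $r\ge 0$ there is $\rho>0$ such that $t\cdot m_\mu(V,u,t)\ge0$ whenever $\operatorname{dist}(0,V)\le r$ and $|t|\ge\rho$.
\end{lemma}

\begin{proof}
This is clear in case (b). In case (a), the function $m_\mu$ is continuous, is nondecreasing in $t$, and tends to $\mu^V(V)>0$ as $t\to\infty$. The open sets $\{(V,u):m_\mu(V,u,\rho)>0\}$ therefore grow with $\rho$ and cover the compact set of pairs with $\operatorname{dist}(0,V)\le r$, so one of them contains it. This settles $t\ge\rho$. For $t\le-\rho$, use $m_\mu(V,u,t)=-m_\mu(V,-u,-t)$.
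\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The plan is to assume that no flag works and to build a proper map that starts at the QR factorization, contradicting Lemma~\ref{lem:parity}.

We may assume $k=1$. Otherwise, for $0\le i\le k-2$, set $\pi_i=i$, choose any $\mu_i$ and any $i$ functions, and discard the extra subspaces at the end. We number the rows and columns of $d\times d$ matrices from $0$ to $d-1$, so row $j$ has $j$ entries to the left of the diagonal. We use the Euclidean norm on the entries of a matrix.

Let $x\in\rr^d$, and let $Q\in O(d)$ have columns $q_0,\ldots,q_{d-1}$. Put $u_i=q_{\pi_i}$ and
\[
S_i=x+\operatorname{span}\{u_0,\ldots,u_{i-1}\},\qquad S_i^{\pm}=\{y\pm au_i: y\in S_i,\ a\ge0\}.
\]
Then $S_0\subset\cdots\subset S_d$ is a flag, and $S_i^\pm$ are the half-spaces of $S_{i+1}$ bounded by $S_i$. We record how far this flag is from a solution with a matrix and a vector.
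\begin{itemize}
\item Let $F(Q,x)$ be the strictly lower triangular matrix whose row $\pi_i$ lists the $\pi_i$ numbers $f(S_i^-)-f(S_i^+)$, $f\in\mathcal F_i$, followed by zeros.
\item Let $w(Q,x)=\sum_i m_iu_i$, where $m_i=\mu_i(S_i^-)-\mu_i(S_i^+)$.
\end{itemize}
Both are continuous, and the flag is a solution exactly when both vanish. Suppose this never happens.

Let $T$ be the space of upper triangular matrices. The diagonal matrices $D$ with diagonal entries $\pm1$ act freely on $O(d)\times T\times\rr^d$ by $(Q,R,x)\mapsto(QD,DR,x)$. The quotient $M$ is a smooth manifold of dimension $\binom d2+\binom{d+1}2+d=d^2+d$. Reversing $u_i$ exchanges $S_i^+$ with $S_i^-$ and leaves the other half-spaces unchanged, so $F(QD,x)=DF(Q,x)$ and $w(QD,x)=w(Q,x)$. Hence we have a well-defined continuous map
\begin{align*}
h:M\times[0,\infty)&\to\rr^{d\times d}\times\rr^d\\
([Q,R,x],s)&\mapsto\Big(Q\big(R+sF(Q,x)\big),\ x+s\,w(Q,x)\Big).
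\end{align*}

\emph{The map $h$ is proper.} Suppose $\|h\|\le C$. We bound $x$, $R$, and $s$ in terms of $C$. Put $t_i=\langle x,u_i\rangle$, so that
\[
|t_i+sm_i|\le C,\qquad m_i=m_{\mu_i}(S_{i+1},u_i,t_i),\qquad \operatorname{dist}(0,S_{i+1})^2=\sum_{j>i}t_j^2 .
\]
We bound $t_{d-1},\ldots,t_0$ in this order. Once the $t_j$ with $j>i$ are bounded, Lemma~\ref{lem:far} gives a constant $\rho_i$ such that $|t_i|\le\rho_i$ or $t_im_i\ge0$. In the second case, $|t_i|\le|t_i+sm_i|\le C$. Thus $(Q,x)$ is confined to a compact set, on which $\|F\|+\|w\|$ has a positive minimum. Since $Q$ is orthogonal and $R$ and $F$ occupy disjoint entries,
\[
\|R\|^2+s^2\|F\|^2\le C^2,\qquad\text{and also}\qquad s\|w\|\le C+\|x\|.
\]
These inequalities bound $R$ and $s$, so $h$ is proper.

\emph{The count at $s=0$.} The map $h_0[Q,R,x]=(QR,x)$ is smooth. By the Gram--Schmidt process, every invertible matrix $A$ factors as $QR$. If $Q'R'$ is a second factorization, then $D=Q^{-1}Q'=R(R')^{-1}$ is orthogonal and triangular, hence diagonal with entries $\pm 1$, and $(Q',R')=(QD,DR)$. So every point $(A,x)$ with $\det A\ne0$ has exactly one preimage under $h_0$. These points form a nonempty open set, which contradicts Lemma~\ref{lem:parity}.
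\end{proof}

For instance, take $d=3$ and $(\pi_2,\pi_1,\pi_0)=(1,2,0)$. If $a$ is the difference recorded for the function in $\mathcal F_2$, and $b,c$ are those for the functions in $\mathcal F_1$, then
\[
R+sF=\begin{bmatrix} r_{00}&r_{01}&r_{02}\\ sa&r_{11}&r_{12}\\ sb&sc&r_{22}\end{bmatrix}.
\]
The permutation only decides which row each family occupies.

The proof did not use the Borsuk--Ulam theorem for Stiefel manifolds, and deleting the measures from it gives that theorem in a few lines. Let $V_n(\rr^d)$ be the space of orthonormal $n$-frames $(v_1,\ldots,v_n)$ in $\rr^d$.

\begin{corollary}[\cite{CCFH20}]
Let $1\le n\le d$. For $j=1,\ldots,n$, let $g_j:V_n(\rr^d)\to\rr^{d-j}$ be continuous, odd in $v_j$, and even in each of the other vectors. Then $g_1,\ldots,g_n$ have a common zero.
\end{corollary}

\begin{proof}
Let $F(Q)$ be the strictly lower triangular matrix with $g_j(q_{d-1},\ldots,q_{d-n})$ at the start of row $d-j$ for each $j$, and with zeros elsewhere. Then $F(QD)=DF(Q)$. If $F$ never vanishes, the map $([Q,R],s)\mapsto Q(R+sF(Q))$ is proper, because the square of its norm is $\|R\|^2+s^2\|F(Q)\|^2$. At $s=0$ every invertible matrix has exactly one preimage, contrary to Lemma~\ref{lem:parity}.
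\end{proof}

\section{Vanishing mass assignments}\label{sec:zero}

Conditions (a) and (b) in Definition~\ref{def:mass} were used only in Lemma~\ref{lem:far}, so Theorem~\ref{thm:main} holds for any assignments that satisfy the conclusion of that lemma. They cannot simply be omitted, because a measure can escape to infinity while its total mass tends to zero.

\begin{example}\label{ex:zero}
Take $d=2$, $k=1$, and $(\pi_1,\pi_0)=(0,1)$. Let $\mu_1$ be the area measure on the unit disk. For a line $V$ with unit direction $v=(v_1,v_2)$ and $v_2\ne0$, let $\mu_0^V$ be $v_2^2$ times the length measure on the unit segment of $V$ whose midpoint has second coordinate $1$. For horizontal lines, let $\mu_0^V=0$. This is weakly continuous in $V$, since the total mass is $v_2^2$. Let $\mathcal F_0$ consist of the function that takes the value
\[
f=(1-x_2)v_1+x_2v_2
\]
on the ray from $x=(x_1,x_2)$ with unit direction $v$. Opposite rays have opposite values, so $f$ is bisected only where it is zero.

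A line $S_1$ that bisects $\mu_1$ passes through the origin. If it is horizontal, then $x_2=0$ at all its points, and $f=v_1\neq0$. If it is not, the only point that bisects $\mu_0^{S_1}$ has $x_2=1$, and there $f=v_2\ne0$. Thus no flag bisects $\mu_1$, $\mu_0$, and $f$.
\end{example}

\end{document}
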